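\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\def\R{\mathbb{R}}
\def\I{\mathbb{I}}
\def\RR{\mathcal{R}}
\def\Ham{\mathcal{H}}
\def\G{\mathcal{G}}
\def\E{\mathcal{E}}
\def\N{\mathcal{N}}
\def\FF{\mathbf{F}}
\def\vol{\mathrm{vol}}

\title{Linear Parts of Poisson Brackets and the Hamiltonizations of the Chaplygin Sphere on a Plane or a Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the reduced equations of a Chaplygin sphere, rolling on a plane or on a fixed sphere, can be Hamiltonized. Any smooth Poisson bracket, any Hamiltonian and any time rescaling are allowed. For distinct moments of inertia this is possible exactly on the plane and, under an explicit sign condition, in the Borisov--Fedorov case. The bracket and the conformal factor are unique to leading order at the states of rest. In particular, the time rescaling can never be avoided, and on the plane the affine bracket of Garc\'ia-Naranjo is forced. The same holds for axisymmetric spheres if the bracket has rank four at rest.
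\end{abstract}

\section{Introduction and Outline}

A Chaplygin sphere is a ball whose center of mass is its geometric center. When it rolls on a plane, its reduced equations on $\RR=\R^3\times S^2$ become Hamiltonian after a time rescaling. Borisov and Mamaev found the bracket \cite{BM01}. Garc\'ia-Naranjo \cite{GN} obtained it by reducing an affine almost Poisson bracket, and showed that no conformal factor works for the standard nonholonomic bracket. His construction was developed further in \cite{BGN,GNM,BY}.

These results exhibit one Hamiltonization and exclude one candidate. Another candidate, on $T^*SO(3)$, is excluded in \cite{EKMR}. They do not say which other Hamiltonizations exist, or whether one of them works in the physical time. An obstruction to the latter, coming from periods on resonant tori, is studied numerically in \cite{BBM11}.

The plane is the member $\kappa=1$ of a family of problems on $\RR$ in which the support is a sphere and $\kappa\neq0$ encodes the ratio of the radii. All of them preserve a measure \cite{Ya}, and $\kappa=-1$ is the integrable case of Borisov and Fedorov \cite{BF}. That case was Hamiltonized on one level of its linear integral in \cite{BFM}. Poisson brackets for it were found by Tsiganov \cite{Ts1,Ts2}, and its conformally Hamiltonian description is raised as a question in \cite{BBM15}. As far as we recall, the Hamiltonian and conformal factor that we obtain for it appear in the survey \cite{BMT}. We claim no novelty for these formulas.

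Our contribution is the converse, for the whole family and with no ansatz on the bracket, the Hamiltonian or the conformal factor. Let the ball have mass $m$, radius $r$ and distinct moments of inertia $I_i$. We prove that \emph{a Hamiltonization on $\RR$ exists if and only if $\kappa=1$, or $\kappa=-1$ and the three numbers $I_j+I_l-I_i-mr^2$ are all positive or all negative}. We also prove that every Hamiltonization has the same linear part and the same conformal factor at the states of rest, up to constants. That factor is not constant, so no smooth Poisson bracket on $\RR$ makes the system Hamiltonian in the physical time.

Section \ref{S:Background} fixes the terminology. Section \ref{S:Linear} extracts the leading terms of a Hamiltonization at rest, as is classically done for first integrals of homogeneous systems. The classification is proved in section \ref{S:Sphere}. In section \ref{S:Moving} we show that on a large sphere an obstruction remains after the states of rest are removed. Section \ref{S:Final} lists what is left open.

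\section{Background}\label{S:Background}

\subsection*{Quadratic Systems}

Let $U$ be a connected surface with local coordinates $y^1,y^2$, and let $K$ be the coordinate on the fibers of $\R^3\times U\to U$. All objects are smooth. A function has \emph{degree $d$} if it is a homogeneous polynomial of degree $d$ in $K$. A vector field $X$ is \emph{quadratic} if the functions $X(K_i)$ have degree two, and the functions $v^i:=X(y^i)$ have degree one and are independent on each fiber. We let $e$ denote a vector spanning the line $v=0$ of a fiber. The points of $Z:=\{K=0\}$ are the \emph{states of rest}. The Euler field $\E:=K\cdot\partial_K$ satisfies $[\E,X]=X$.

Two facts will be used repeatedly. Since $X$ raises degrees by one, each homogeneous term of the Taylor expansion along $Z$ of a first integral is a first integral. Since $v^1,v^2$ are independent, a first integral that depends only on $y$ is constant.

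\subsection*{Hamiltonizations}

\begin{definition}
A \emph{Hamiltonization} of $X$ on an open set $W$ consists of a Poisson bracket, a function $\G$ and a function $\mu>0$ on $W$ such that
\[
\mu X(f)=\{f,\G\}\qquad\text{for all } f\in C^\infty(W).
\]
It is \emph{regular} if the bracket has rank four at every point of $W\cap Z$.
\end{definition}

The equations are then Hamiltonian in the time $\tau$ given by $dt=\mu\,d\tau$. The function $\G$ need not be the energy, and the conformal factor $\mu$ may depend on $K$. We write $\Pi$ for the bivector of the bracket, and put $\mu_0:=\mu|_Z$ and $X_0:=\mu_0X$. Taylor expansion along $Z$ gives
\[
\Pi=\Pi_{-2}+\Pi_{-1}+\Pi_0+\dots,\qquad \G=\mathrm{const}+\G_1+\G_2+\dots,
\]
where $\G_d$ has degree $d$ and $\Pi_j$ sends functions of degrees $d,d'$ to a function of degree $d+d'+j$. We call $\Pi_{-1}$ the \emph{linear part} of the bracket. A bracket is \emph{linear} if it equals its linear part.

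\section{The Linear Part of a Hamiltonization}\label{S:Linear}

We write $Q(\cdot,\cdot)$ for the polar form of a function $Q$ of degree two.

\begin{proposition}\label{P:linear}
Consider a Hamiltonization of $X$ near a state of rest.
\begin{enumerate}
\item $\Pi_{-2}=0$, and $\Pi_{-1}$ is a Poisson bivector preserved by $X_0$.
\item If $\G_1=0$, the Hamiltonization is regular.
\item If it is regular, there are local first integrals $F$ and $Q$, of degrees one and two, such that $F$ is nonzero on each fiber and
\[
\Pi_{-1}(\cdot,dF)=0,\qquad \Pi_{-1}(\cdot,dQ)=X_0 .
\]
If $\G_1=0$ one can take $Q=\G_2$. Moreover $Q(e,\cdot)$ is a multiple of $F$, and $Q$ is non-degenerate on $\ker F$ wherever $F(e)\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The field $\mu X$ is a derivation of the bracket and vanishes on $Z$. Apply it to $\{y^i,K_j\}$. Since $X(K_j)$ vanishes to second order, we get $\{v^i,K_j\}=0$ on $Z$. So on $Z$ the skew $3\times3$ matrix $\{K_i,K_j\}$ has a kernel of dimension at least two, and is zero. Thus $\Pi_{-2}=0$. The rest of 1 is the lowest order part of the Jacobi identity and of $\pounds_{\mu X}\Pi=0$.

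For a linear form $\ell$ on a fiber put $\rho(\ell):=\Pi_{-1}(dy,d\ell)\in\R^2$. Since $\Pi_{-2}=0$, the bracket has rank four at a state of rest exactly when $\rho$ is onto. If $\G_1=0$, then $X_0=\Pi_{-1}(\cdot,dQ)$ with $Q=\G_2$, and therefore
\begin{equation}\label{E:anchor}
\mu_0\,v(K)=2\rho\big(Q(K,\cdot)\big).
\end{equation}
So $\rho$ is onto, which proves 2.

In the regular case there is a local Casimir function $\mathcal C$ with $d\mathcal C\ne0$. It is a first integral, hence constant on $Z$. Its term $F$ of degree one is therefore nonzero on each fiber. It is a first integral and a Casimir function of $\Pi_{-1}$, and it spans $\ker\rho$. On $Z$ we have $d\G\in\ker\Pi$, so $\G_1=\varphi(y)F$, and $\varphi$ is constant because it is a first integral. Replacing $\G$ by $\G-\varphi\,\mathcal C$ we may assume $\G_1=0$. By (\ref{E:anchor}), $Q(K,\cdot)$ is a multiple of $F$ if and only if $K$ is a multiple of $e$. This gives the last two claims.
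\end{proof}

\subsection*{Adapted Integrals}

Let $F$ be a first integral of degree one with $F(e)\neq0$ everywhere. In the coordinates $(y,v,F)$ the equations read
\begin{equation}\label{E:M}
\dot y=v,\qquad \dot v=\Gamma(v,v)+F\,Mv+F^2w,\qquad \dot F=0,
\end{equation}
with coefficients depending on $y$. The matrix $M$ defines an endomorphism of $TU$. It gets multiplied by $\mu_0$ when $X$ is replaced by $X_0$. We say that a first integral $Q$ of degree two is \emph{adapted} to $F$ if $Q(e,\cdot)$ is a multiple of $F$, that is, if
\[
Q=\tfrac12\,v\cdot g(y)v+\psi(y)F^2
\]
with $g$ symmetric. We call it \emph{non-degenerate} where $\det g\ne0$.

\begin{proposition}\label{P:unique}
Let $Q$ be adapted to $F$ and everywhere non-degenerate. Then $M$ is invertible wherever it is nonzero. If $M\ne0$ on a dense set, every integral adapted to $F$ equals $aQ+bF^2$ for constants $a,b$.
\end{proposition}

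\begin{proof}
The terms of $\dot Q=0$ that are linear in $F$ give $v\cdot gMv=0$. So $gM$ is a skew $2\times2$ matrix, which proves the first claim. If $Q'$ is also adapted, $g'M$ is skew too. Hence $g'=a(y)g$ on a dense set, and so everywhere. On the invariant set $F=0$ we have $Q'=aQ$, so $a$ is constant. Finally $Q'-aQ=b(y)F^2$ is a first integral, so $b$ is constant.
\end{proof}

The next statement is a form of Chaplygin's reducing multiplier theorem \cite{Ch}, with the gyroscopic term allowed in \cite{BM05,BBM15}.

\begin{proposition}\label{P:multiplier}
Let $Q$ be adapted to $F$ and everywhere non-degenerate, and let $X$ preserve the measure $\varrho(y)|\det g|\,dy\,dv\,dF$, with $\varrho>0$. For each $\mu(y)>0$ there is a unique linear almost Poisson bracket having $F$ as a Casimir function and satisfying $\mu X=\{\cdot,Q\}$. It has rank four, and it satisfies the Jacobi identity if and only if $\mu\varrho$ is constant.
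\end{proposition}

\begin{proof}
Use the coordinates $(y,P,F)$ with $P=gv/\mu$. Since $Q$ is conserved,
\[
\mu X(y)=\frac{\partial Q}{\partial P},\qquad \mu X(P)=-\frac{\partial Q}{\partial y}+b\Big(\frac{\partial Q}{\partial P_2},-\frac{\partial Q}{\partial P_1}\Big)
\]
for a function $b$ of degree one. The only possible bracket is given by $\{y^1,y^2\}=0$, $\{y^i,P_j\}=\delta^i_j$ and $\{P_1,P_2\}=b$. It is Poisson exactly when $b$ is independent of $P$. This is also the condition for the divergence of $\mu X$ with respect to $dy\,dP\,dF$ to vanish, since that divergence is $b_{P_1}Q_{P_2}-b_{P_2}Q_{P_1}$. But $\mu X$ preserves $\mu\varrho\,dy\,dP\,dF$, so the divergence vanishes exactly when $\mu\varrho$ is constant.
\end{proof}

\section{Example: The Chaplygin Sphere on a Plane or a Sphere}\label{S:Sphere}

\subsection*{The Reduced Equations}

Let $\I=\mathrm{diag}(I_1,I_2,I_3)$ be the inertia tensor. As for any rigid body, $0<I_i\le I_j+I_l$. Here and below $(i,j,l)$ is a permutation of $(1,2,3)$, and scalars stand for multiples of the identity matrix. Put $D=mr^2>0$ and
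\[
A=\I+D,\qquad \I_\gamma=A-D\gamma\gamma^t,\qquad Y=1-D\,\gamma\cdot A^{-1}\gamma,\qquad T=\mathrm{tr}\,\I+D .
\]
In body coordinates, let $\gamma\in S^2$ be the normal at the contact point, $\omega$ the angular velocity and $K=\I_\gamma\omega$ the angular momentum about the contact point. The reduced equations on $\RR$ are \cite{BF,BFM}
\begin{equation}\label{E:motion}
\dot K=K\times\omega,\qquad \dot\gamma=\kappa\,\gamma\times\omega .
\end{equation}
For the plane $\kappa=1$. For a fixed sphere of radius $r_0$ we have $\kappa=r_0/(r_0\pm r)$, according to whether the contact is external or internal. The value $\kappa=-1$ describes a body whose spherical cavity, of radius $r=2r_0$, encloses the fixed sphere. We allow any $\kappa\ne0$ and \emph{assume throughout that $\I$ is not scalar}.

The vector field $X$ defined by (\ref{E:motion}) is quadratic, with $e=\I\gamma$, which corresponds to $\omega=\gamma$. It preserves $\Ham=\frac12K\cdot\omega$ and $J=\frac12K\cdot K$. Put $u=\gamma\times\omega$ and $s=\gamma\cdot\omega=K\cdot A^{-1}\gamma/Y$. Then
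\begin{equation}\label{E:dH}
\Ham=\tfrac12K\cdot A^{-1}K+\tfrac12DYs^2,\qquad d\Ham=\omega\cdot dK+Ds\,\omega\cdot d\gamma .
\end{equation}
The measure $Y^{-1/2}dK\,d\gamma$ is invariant \cite{Ya}. Indeed, $K\times\omega$ is divergence free in $K$, and $Y^{-1/2}\omega$ is the gradient in $\gamma$ of $Y^{1/2}s$.

The functions $p=K\cdot\gamma$ and $q=K\cdot\I\gamma$ satisfy
\begin{equation}\label{E:pq}
\dot p=(\kappa-1)K\cdot u,\qquad \dot q=\kappa T\,K\cdot u-(\kappa+1)K\cdot(\I\gamma\times\omega).
\end{equation}
The second formula follows from $\I u=(\mathrm{tr}\,\I)u-\I\gamma\times\omega-\gamma\times\I\omega$ and $\gamma\times\I\omega=\gamma\times K-Du$.

Let $(\alpha,\beta)=(1,0)$ if $\kappa=1$, and $(\alpha,\beta)=(T,-2)$ if $\kappa=-1$. In these two cases define
\[
B=\alpha+\beta\I,\quad C=\alpha+\beta\I_\gamma,\quad F_*=K\cdot B\gamma,\quad Q_*=\alpha\Ham+\beta J,\quad \mu_*=Y^{1/2}\det C .
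\]
By (\ref{E:pq}), $F_*$ is a first integral. The matrix $B$ is positive definite, so $F_*(e)>0$.

\subsection*{Integrals of Degree One}

Let $F$ be a first integral of degree one. At $K=e$ we have $\dot\gamma=0$ and $\dot K=-n$, where $n:=\gamma\times\I\gamma$. Hence $F(n)=0$, and wherever $n\ne0$,
\begin{equation}\label{E:ab}
F=a(\gamma)\,p+b(\gamma)\,q .
\end{equation}

\begin{proposition}\label{P:degreeone}
Let the $I_i$ be distinct, and let $F$ be a nonzero first integral of degree one over a connected open subset of $S^2$. Then $\kappa=\pm1$ and $F$ is a constant multiple of $F_*$.
\end{proposition}

\begin{proof}
We work where $\gamma_1\gamma_2\gamma_3\neq0$. By (\ref{E:pq}) and (\ref{E:ab}),
\begin{equation}\label{E:Fdot}
\kappa\big(p\,da(u)+q\,db(u)\big)+\det(K,\xi,\omega)=0,\qquad \xi:=\big((\kappa-1)a+\kappa Tb\big)\gamma-(\kappa+1)b\,\I\gamma .
\end{equation}
Take $K=n$, so that $p=q=0$, and let $\omega_n=\I_\gamma^{-1}n$. The vectors $n$ and $\omega_n$ are orthogonal to $\I\gamma$. They are independent, since $\gamma\cdot n=0$ while $Y\gamma\cdot\omega_n=\det(\gamma,\I\gamma,A^{-1}\gamma)\ne0$. Hence $\xi\cdot\I\gamma=0$, that is,
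\[
(\kappa-1)a+\kappa Tb=(\kappa+1)Rb,\qquad R:=|\I\gamma|^2/\sigma,\quad \sigma:=\gamma\cdot\I\gamma .
\]
The function $R$ is not constant on any open set. So $b=0$ if $\kappa=1$, and $2a=-Tb$ if $\kappa=-1$. In both cases $F=\varphi(\gamma)F_*$ on a dense set, hence everywhere, and $\varphi$ is constant.

Suppose that $\kappa\ne\pm1$. Then $b\ne0$ on some open set, and there
\[
a=zb,\quad \xi=(\kappa+1)b\,\xi_0,\qquad z:=\frac{(\kappa+1)R-\kappa T}{\kappa-1},\quad \xi_0:=R\gamma-\I\gamma .
\]
By (\ref{E:Fdot}), the quadratic form $\frac{\kappa}{\kappa-1}p\,dR(u)+\det(K,\xi_0,\omega)$ vanishes on the plane $q=-zp$. This plane contains $n$. Polarizing with $n$ we get, on the same plane,
\[
\frac{\kappa}{\kappa-1}\,p\,dR(\gamma\times\omega_n)+(n\times\xi_0)\cdot\omega+(\xi_0\times\omega_n)\cdot K=0 .
\]
Since $n,\xi_0,\omega_n$ are orthogonal to $\I\gamma$, we have $\sigma\,n\times\xi_0=|n|^2\,\I\gamma$ and $\sigma\,\xi_0\times\omega_n=-(n\cdot\omega_n)\I\gamma$. Also $\sigma\nabla R=-2\I\xi_0$ and $\omega\cdot\I\gamma=p$. Therefore
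\[
|n|^2+z\,n\cdot\omega_n-\frac{2\kappa}{\kappa-1}(\I\xi_0\times\gamma)\cdot\omega_n=0 .
\]
By analyticity this holds on all of $S^2$. On the circle $\gamma_3=0$ we have $\omega_n=n/A_3$ and $\I\xi_0\times\gamma=(I_1+I_2-R)n$, so the identity becomes
\[
(3\kappa+1)R=3\kappa(I_1+I_2)+I_3+D .
\]
As $R$ varies along this circle, $\kappa=-1/3$ and $I_3+D=I_1+I_2$. The other two coordinate circles give the permuted relations. Together they force $I_1=I_2=I_3$, a contradiction.
\end{proof}

\subsection*{Spinning about a Principal Axis}

\begin{proposition}\label{P:spin}
\begin{enumerate}
\item If $F$ is a first integral of degree one on $\RR$ with $F(e)$ nowhere zero, then the matrix $M$ in (\ref{E:M}) is not identically zero.
\item If $I_1<I_3<I_2$, the linearization of $X$ at an equilibrium with $\gamma=\pm e_3$ and $0\neq K\parallel e_3$ has, besides $0$, a pair of nonzero real and a pair of nonzero imaginary eigenvalues.
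\end{enumerate}
\end{proposition}

\begin{proof}
Equations (\ref{E:motion}) give $\I_\gamma\dot\omega=\I\omega\times\omega+(\kappa-1)Dsu$. By scaling and symmetry it suffices to linearize at $\omega=\gamma=e_3$. With $u_1=\gamma_2-\omega_2$ and $u_2=\omega_1-\gamma_1$ we get $\dot\omega_3=0$ and
\begin{align*}
A_1\dot\omega_1&=(I_2-I_3)\omega_2+(\kappa-1)Du_1,&\dot\gamma_1&=\kappa u_1,\\
A_2\dot\omega_2&=(I_3-I_1)\omega_1+(\kappa-1)Du_2,&\dot\gamma_2&=\kappa u_2 .
\end{align*}
When $\gamma_1=\gamma_2=0$ this gives $A_2\dot u_1=(I_1-I_3+D+\kappa I_2)u_2$. At $\gamma=e_3$ we have $w=0$, so $M(e_3)=0$ would make this coefficient vanish. If $M\equiv0$, relabeling the axes gives $I_i-I_j+D+\kappa I_l=0$ for every permutation, and $\I$ is scalar. This proves 1.

The linear system maps $(\omega_1,\gamma_1)$ and $(\omega_2,\gamma_2)$ to each other's derivatives. The squares of its eigenvalues are the eigenvalues of the product of the two blocks. That product has determinant $\kappa^2(I_1-I_3)(I_2-I_3)/(A_1A_2)<0$, which proves 2.
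\end{proof}

\subsection*{The Axisymmetric Sphere}

Suppose in this subsection that $I_1=I_2$ and $\delta:=I_3-I_1\ne0$. This case is known to have two integrals of degree one \cite{BM02}, and we need them explicitly. Let $x=\gamma_3$, let $\phi$ be the longitude of $\gamma$, and put
\[
\nu=1-\frac1\kappa,\quad f=\sqrt{I_1A_3+D\delta x^2},\quad \theta=\int_0^x\frac{dx}{f},\quad N=\begin{pmatrix}0&\delta\\ D&0\end{pmatrix},\quad \varepsilon=\begin{pmatrix}1\\0\end{pmatrix}.
\]
We have $\dot p=\nu\delta\omega_3\dot x$ and $\dot K_3=(\nu-1)Ds\dot x$, where $I_1s=p-\delta x\omega_3$ and $I_1K_3=f^2\omega_3-Dxp$. It follows that $(f\omega_3)^{\textstyle\cdot}=\nu Dp\,\dot\theta$. Hence the vector
\[
\FF:=\exp(-\nu\theta N)\,(p,\;f\omega_3)^t
\]
is conserved. At $K=e$ we have $(p,f\omega_3)=(I_1+\delta x^2,fx)$. Using $dx/d\theta=f$ and $df/d\theta=D\delta x$, we find
\begin{equation}\label{E:Fe}
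\FF(e)=\frac{I_1}{2D}\Big((2D-A_3)\exp(-\nu\theta N)+A_3\exp\big((2-\nu)\theta N\big)\Big)\varepsilon .
\end{equation}
Away from the poles, $\dot x$ and $\FF$ are coordinates on the fibers, and $\dot\phi=\kappa(xs-\omega_3)/(1-x^2)$ has the form $\ell(x)\cdot\FF$ with $\ell\ne0$. By (\ref{E:ab}), any local integral of degree one is $\lambda(x,\phi)\cdot\FF$. The equation $(\dot x\,\partial_x\lambda+\dot\phi\,\partial_\phi\lambda)\cdot\FF=0$ then shows that $\lambda$ is constant.

\begin{proposition}\label{P:axi}
If there is a regular Hamiltonization near the state of rest with $\gamma=e_3$, then $\kappa=\pm1$ and the integral $F$ of proposition \ref{P:linear} is a constant multiple of $F_*$.
\end{proposition}

\begin{proof}
Take $F=\lambda\cdot\FF$ and $Q$ from proposition \ref{P:linear}, over a small disc centered at $e_3$. At the pole $F$ is a nonzero multiple of $\omega_3$, so we may assume $F(e)\ne0$ on the disc. From $\ddot\phi=\dot x\,\ell'\cdot\FF$ we read off
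\[
M^\phi_\phi=0,\qquad M^\phi_x=\ell'\cdot\FF(e)/F(e).
\]
Suppose that $M$ vanishes on an open set. Since $\ell\cdot\FF(e)=0$, the nowhere zero vector $\FF(e)$ then has constant direction there, and by analyticity on all of $S^2$. So $F(e)$ is nowhere zero and $M\equiv0$, against proposition \ref{P:spin}.

Proposition \ref{P:unique} therefore applies. The rotations about $e_3$ act on the plane spanned by $Q$ and $F^2$ and fix $F^2$, so they act trivially. Also $gM$ is skew, $M$ is invertible on a dense set and $M^\phi_\phi=0$. So $g_{x\phi}=0$ and $g_{xx}\ne0$. Thus $Q$, like $\Ham$, is a multiple of $\dot x^2$ plus a quadratic form in $\FF$, with coefficients depending only on $x$. On the invariant set $\FF=0$ the ratio $Q/\Ham$ is a conserved function of $x$, hence a constant $a\ne0$. It follows that $Q=a\Ham+\frac12\FF\cdot S\,\FF$, and conservation forces the symmetric matrix $S$ to be constant.

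Choose $\eta\ne0$ with $\lambda\cdot\eta=0$. Since $2\Ham(e,\cdot)=p$ and $Q(e,\cdot)$ vanishes where $\FF=\eta$,
\begin{equation}\label{E:eta}
a\,\varepsilon\cdot\exp(\nu\theta N)\eta+S\eta\cdot\FF(e)=0 .
\end{equation}
With $\FF(e)$ given by (\ref{E:Fe}), this holds for all $\theta$ by analyticity. Apply $\partial_\theta^2-\nu^2D\delta$. As $N^2=D\delta$ and $(2-\nu)^2-\nu^2=4/\kappa\ne0$, we obtain $S\eta\cdot\exp((2-\nu)\theta N)\varepsilon=0$. In particular $S\eta\cdot\varepsilon=0$, and (\ref{E:eta}) at $\theta=0$ gives $\varepsilon\cdot\eta=0$. So $\lambda\parallel\varepsilon$.

If $\nu\ne2$ we also get $S\eta=0$. The derivative of (\ref{E:eta}) at $\theta=0$ then gives $\nu=0$. Hence $\kappa=\pm1$. Finally $F_*$ is a multiple of $p$ on the equator, so it too is a multiple of $\varepsilon\cdot\FF$.
\end{proof}

\subsection*{Classification of the Regular Hamiltonizations}

Let $\kappa=\pm1$. Since $2Q_*(e,K)=K\cdot C\gamma=F_*$, the integral $Q_*$ is adapted to $F_*$, with $2\psi=1/F_*(e)$. In coordinates $y$ that are orthonormal at a given point, the Jacobian of $K\mapsto(v,F_*)$ has absolute value $\kappa^2F_*(e)/\det\I_\gamma$. The Hessian of $Q_*$ in $K$ is $C\,\I_\gamma^{-1}$. Comparing determinants gives
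\begin{equation}\label{E:det}
|\det g|\,dy\,dv\,dF_*=\kappa^{-2}|\det C|\,dK\,d\gamma .
\end{equation}
So $Q_*$ is non-degenerate exactly where $\det C\ne0$. For $\kappa=1$ we have $\det C=1$. For $\kappa=-1$,
\[
\det C=B_1c_2c_3\gamma_1^2+B_2c_3c_1\gamma_2^2+B_3c_1c_2\gamma_3^2,\qquad c_i:=I_j+I_l-I_i-D .
\]
This has no zeros on $S^2$ exactly when the $c_i$ are all positive or all negative, and then it is positive.

When $\det C$ has no zeros, (\ref{E:det}) shows that proposition \ref{P:multiplier} applies with $\varrho=1/\mu_*$. It yields a linear Poisson bracket $\{\cdot,\cdot\}_*$ of rank four on $\RR$, with Casimir function $F_*$ and $\mu_*X=\{\cdot,Q_*\}_*$. For $\kappa=1$, uniqueness shows that this is the scaled affine bracket of \cite{GN}.

\begin{theorem}\label{T:regular}
Let $\I$ be non-scalar. The following are equivalent:
\begin{enumerate}
\item there is a regular Hamiltonization on $\RR$;
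\item there is a regular Hamiltonization on a neighborhood of $Z$;
\item $\kappa=1$, or $\kappa=-1$ and $c_1,c_2,c_3$ are all positive or all negative.
\end{enumerate}
For every such Hamiltonization, $\mu_0$ is a constant multiple of $\mu_*$ and the linear part of the bracket is a nonzero constant multiple of $\{\cdot,\cdot\}_*$. The factor $\mu$ is not constant. If $\G=\Ham$, then $\kappa=1$.
\end{theorem}

\begin{proof}
We have seen that 3 implies 1, and 1 trivially implies 2. Assume 2, and take $F$ and $Q$ from proposition \ref{P:linear} near each state of rest. The integral $F$ is determined by $\Pi_{-1}$ up to a constant factor. If the $I_i$ are distinct, proposition \ref{P:degreeone} shows that $\kappa=\pm1$ and that we can take $F=F_*$. In the axisymmetric case this holds near a pole by proposition \ref{P:axi}. It then holds everywhere, because the line $\R\lambda$ is locally constant on $S^2$.

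The matrix $M$ of $F_*$ is analytic, so it is nonzero on a dense set by proposition \ref{P:spin}. By proposition \ref{P:unique}, locally $Q_*=aQ+bF_*^2$. If $a=0$, then $C$ has rank at most one on an open set, hence on $S^2$. Evaluating at the points $e_i$ gives $\alpha+\beta A_j=0$ for all $j$, which is impossible. So $a\neq0$ and $Q_*$ is everywhere non-degenerate. This is 3.

Proposition \ref{P:multiplier}, applied to $a^{-1}\Pi_{-1}$ and $Q_*$, now gives the claims about $\mu_0$ and $\Pi_{-1}$. The constants are locally constant, hence constant.

The function $\mu_*^2$ is the restriction to $S^2$ of a product of three quadratic forms, one of which is $Y=\sum I_i\gamma_i^2/A_i$. If it were constant, the product would be a multiple of $|\gamma|^6$. By unique factorization $Y$ would be a multiple of $|\gamma|^2$, and $\I$ would be scalar.

Finally, if $\G=\Ham$ then $\Ham$ is adapted to $F_*$. So $B\gamma\parallel\gamma$ for all $\gamma$, which excludes $\kappa=-1$.
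\end{proof}

\subsection*{Regularity is Automatic for Distinct Moments}

By proposition \ref{P:linear}, a Hamiltonization can fail to be regular only if $\G_1\ne0$. To treat this case we need to know all polynomial integrals.

\begin{proposition}\label{P:poly}
Let the $I_i$ be distinct and $\kappa=\pm1$. Every first integral $\Phi$ of degree $d$ on $\RR$ is a linear combination of monomials $F_*^{\,d-2a-2b}\,\Ham^aJ^b$ with $2a+2b\le d$.
\end{proposition}

\begin{proof}
The equation $X(\Phi)=0$ is a linear system for the coefficients of $\Phi$, with analytic coefficients. Its symbol at a nonzero covector $\zeta$ is multiplication by $\zeta(v)$, which is injective. Composing with the formal adjoint gives a strongly elliptic system. Smooth solutions of such analytic systems are analytic \cite{MN}, so $\Phi$ is analytic.

Let $I_1<I_3<I_2$. Let $z$ be the equilibrium $K=\gamma=e_3$ and let $\Sigma$ be the level set of $F_*$ through it, which is connected. By proposition \ref{P:spin}, the polynomial invariants of the linearized flow on $T_z\Sigma$ are generated by two quadratic forms. On the plane $\Sigma\cap\{\gamma=e_3\}$,
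\begin{equation}\label{E:fiber}
\Ham-\Ham(z)=\tfrac12\big(K_1^2/A_1+K_2^2/A_2\big),\qquad J-J(z)=\tfrac12\big(K_1^2+K_2^2\big).
\end{equation}
So the Hessians of $\Ham|_\Sigma$ and $J|_\Sigma$ are independent, and they generate those invariants. The lowest term of the Taylor series of a first integral is such an invariant. By induction on the order, the Taylor series of $\Phi|_\Sigma$ at $z$ is a formal power series in $\Ham-\Ham(z)$ and $J-J(z)$. By (\ref{E:fiber}), this series is a polynomial of degree at most $d/2$. The resulting identity holds on $\Sigma$ by analyticity, and extends to $\RR$ by homogeneity.
\end{proof}

\begin{theorem}\label{T:automatic}
If the $I_i$ are distinct, every Hamiltonization on a neighborhood of $Z$ is regular.
\end{theorem}

\begin{proof}
Suppose that one is not regular. By propositions \ref{P:linear} and \ref{P:degreeone}, $\kappa=\pm1$, and after rescaling $\G$ and $\Pi$ we have $\G_1=F:=F_*$. Use the coordinates (\ref{E:M}) for the quadratic field $X_0$. At most one $c_i$ vanishes, so $\det C\not\equiv0$. By propositions \ref{P:unique} and \ref{P:spin}, $M$ is invertible on a dense set.

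Let $\vol=\mu_0^{-1}Y^{-1/2}dK\,d\gamma$, which $X_0$ preserves. If $X_0$ preserves a bivector $\Lambda$ and $\Lambda\wedge\Lambda\wedge X_0=0$, then
\[
\Phi_\Lambda:=\vol(\Lambda\wedge\Lambda\wedge\E)
\]
is a first integral, because $[\E,X_0]=X_0$.

\emph{Step 1: $\Pi_{-1}=0$.} The lowest order term of $\mu X=\{\cdot,\G\}$ says that $F$ is a Casimir function of $\Pi_{-1}$. Put $\rho^{ij}=\Pi_{-1}(dy^i,dv^j)$. Invariance under $X_0$ gives
\begin{equation}\label{E:rho}
d\rho^{ij}(v)=\Pi_{-1}(dv^i,dv^j)+\sum_k\rho^{ik}\,\partial\dot v^j/\partial v^k .
\end{equation}
The coefficient of $F$ shows that $\rho M^t$ is skew. So on a dense set $\rho$ is either zero or invertible. The first integral $\Phi_{\Pi_{-1}}$ equals $F\det\rho$ times a nowhere zero function of $y$. Hence $\det\rho$ vanishes nowhere or everywhere. The first option is regularity, so $\rho\equiv0$. Now (\ref{E:rho}) gives $\Pi_{-1}=0$.

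It follows that $\Pi_0$ is Poisson and $X_0=\Pi_0(\cdot,dF)$. We denote its bracket by $\{\cdot,\cdot\}_0$ and write $\Pi_0=X_0\wedge\partial_F+\Pi'$, with $\Pi'$ tangent to the levels of $F$.

\emph{Step 2: $\Pi'\wedge X_0=0$ on $\N:=\{F=0\}$.} Let $\vartheta$ be the one-form on $\N$ obtained by contracting $dy\,dv$ with $\Pi'\wedge X_0$. The first integral $\Phi_{\Pi_0}$ has degree three, so it vanishes on $\N$ by proposition \ref{P:poly}. This says that $\vartheta(\E)=0$.

The first integral $\{\Ham,J\}_0=\Pi'(d\Ham,dJ)$ has degree four, so on $\N$ it is a quadratic form in $\Ham$ and $J$. Consider the points with $K=e_i\perp\gamma$, which lie in $\N$. There $d\Ham=dJ/A_i$ by (\ref{E:dH}), so the bracket vanishes, and $\Ham/J=1/A_i$. A binary quadratic form that vanishes on three lines is zero. Hence $\Pi'(d\Ham,dJ)=0$ on $\N$, that is, $\vartheta\wedge d\Ham\wedge dJ=0$.

Let $h=\Ham/J$ on $\N\setminus Z$. The two relations give $\vartheta=\varphi\,dh$, for some function $\varphi$, wherever $dh\ne0$. Consider the two eigenvalues of $\Ham$ relative to $J$ on a fiber of $\N$. At $\gamma=e_i$ they are $1/A_j$ and $1/A_l$. No number is an eigenvalue at all three axes, so by analyticity neither eigenvalue is constant on an open set. Thus, over a dense open set of $\gamma$, they are distinct and have nonzero differentials.

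Over such a $\gamma$, the restriction of $dh$ to the fiber vanishes exactly on the two eigenlines. On them $dh$ is the differential of the eigenvalue, so $dh$ vanishes nowhere. The restriction of $\vartheta$ to the fiber has quadratic coefficients and annihilates $\E$. So it equals $L(v)(v^1dv^2-v^2dv^1)$ with $L$ linear. It vanishes on both eigenlines, hence $L=0$ and $\varphi=0$. By density $\vartheta=0$. In particular $\Pi_0$ has rank at most two on $\N$.

\emph{Step 3: $\{y^1,y^2\}_0=0$.} Otherwise choose local coordinates with $\{y^1,y^2\}_0=1$. The fields $\{\cdot,y^i\}_0$ commute, preserve degrees and project to a frame on the base. They define a flat linear connection, so there is a basis $k_1,k_2,k_3$ of functions of degree one that commute with $y^1$ and $y^2$. By the Jacobi identity, the brackets $\{k_a,k_b\}_0$ are quadratic forms in $k$ with constant coefficients. By step 2 they vanish on each plane $\ker F_y$.

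These planes, written in the coordinates $k$, are not all equal. Indeed, $F=\varphi(y)L(k)$ would make $v^1=\{y^1,F\}_0$ and $v^2=\{y^2,F\}_0$ dependent. So there are infinitely many planes, and the quadratic forms vanish. Then $k_1,k_2,k_3$ are first integrals, against proposition \ref{P:degreeone}.

\emph{Step 4.} On $\N$ we can now write $\Pi'=\sum L^{ij}\partial_{y^i}\wedge\partial_{v^j}+\chi\,\partial_{v^1}\wedge\partial_{v^2}$, with $L^{ij}$ linear in $v$. Step 2 gives $L^{1j}v^2=L^{2j}v^1$, so $L^{ij}=v^ib^j(y)$. Put $V=\partial_F+\sum b^j\partial_{v^j}$. On $\N$ the difference $\Pi_0-X_0\wedge V$ is a multiple of $\partial_{v^1}\wedge\partial_{v^2}$ whose wedge product with $X_0$ vanishes. So it is zero.

Since $X_0$ preserves $\Pi_0$ and $\N$, we get $X_0\wedge[V,X_0]=0$ on $\N$. The projection of $[V,X_0]$ to the base is $b$, which is thus parallel to every $v$. So $b=0$, and $[V,X_0]=(Mv)\cdot\partial_v$ on $\N$. This forces $M=0$, a contradiction.
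\end{proof}

We have reached the main result.

\begin{corollary}\label{C:main}
Let $I_1,I_2,I_3$ be distinct.
\begin{enumerate}
\item The system (\ref{E:motion}) has a Hamiltonization on $\RR$ if and only if $\kappa=1$, or $\kappa=-1$ and $c_1,c_2,c_3$ are all positive or all negative.
\item Every Hamiltonization on $\RR$ has linear part $\{\cdot,\cdot\}_*$ and satisfies $\mu|_Z=\mu_*$, up to constant factors. None has constant $\mu$.
\item If $\kappa\ne\pm1$, there is no Hamiltonization on any neighborhood of any state of rest.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts 1 and 2 follow from theorems \ref{T:regular} and \ref{T:automatic}. In part 3, proposition \ref{P:degreeone} gives $\G_1=0$. Proposition \ref{P:linear} then produces a nonzero integral of degree one, which proposition \ref{P:degreeone} excludes.
\end{proof}

\begin{remark}
The hypothesis that $\I$ is not scalar is necessary. For scalar $\I$, $p$ is conserved for every $\kappa$. Proposition \ref{P:multiplier}, with $F=p$ and $Q=\Ham$, then gives a Hamiltonization with constant $\mu$.
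\end{remark}

\section{Removing the States of Rest}\label{S:Moving}

The preceding obstructions come from $Z$. On $\RR\setminus Z$ the bivector $X\wedge\E/(2\Ham)$ is Poisson and makes $X$ Hamiltonian for every $\kappa$. This is Hojman's construction \cite{Hoj}, and its rank is at most two. We show that rank four is still obstructed when the plane is slightly curved. The proof uses the known mechanism by which a saddle-center connection creates homoclinic orbits; compare \cite{Le}.

\begin{theorem}\label{T:moving}
Let the $I_i$ be distinct. There is $\epsilon>0$ such that, for $0<|\kappa-1|<\epsilon$, there is no real analytic Hamiltonization on $\RR\setminus Z$ whose bracket has rank four everywhere.
\end{theorem}

\begin{proof}
Let $I_1<I_3<I_2$. On $|K|=1$ the equilibria $z_\pm=\pm(e_3,e_3)$ are saddle-centers by proposition \ref{P:spin}. The rotation by $\pi$ about $e_1$ is a symmetry that exchanges them.

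\emph{Step 1: the separatrix splits.} Put $\zeta=K\times\gamma$, and let $O(t)\in SO(3)$ solve $\dot O=O\hat\omega$, $O(0)=1$, where $\hat\omega\,x=\omega\times x$. By (\ref{E:motion}),
\begin{equation}\label{E:zeta}
(O\zeta)^{\textstyle\cdot}=(\kappa-1)\,O(K\times u).
\end{equation}
For $\kappa=1$ the sphere $K=\gamma$ is invariant. On it $s=2\Ham$ is constant and $A\omega=(1+Ds)\gamma$, so $\omega$ obeys Euler's equations with inertia tensor $A$. Take Euler's separatrix from $z_+$ to $z_-$. It runs along a great circle, with $\gamma_3=-\tanh\sigma t$ for some $\sigma>0$. Along it
\[
K\times u=s\gamma-\omega=\frac{\sigma\,b}{\cosh\sigma t},
\]
where $b$ is a constant unit normal to the great circle. The vector $O\gamma$ is constant and $(Ob)^{\textstyle\cdot}=s\,O\gamma\times Ob$. Hence $\Delta:=\int_\R O(K\times u)\,dt$ has length
\[
\Big|\int_\R\frac{\sigma e^{ist}}{\cosh\sigma t}\,dt\Big|=\frac{\pi}{\cosh(\pi s/2\sigma)}\ne0 .
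\]
Let $\mathcal S$ be a small piece of $\{|K|=1,\ \gamma_3=0\}$ around the midpoint of the separatrix. For $\kappa$ near $1$, the unstable curve of $z_+$ and the stable curve of $z_-$ meet $\mathcal S$ at points $z^u$ and $z^s$. Integrate (\ref{E:zeta}) along both, using their uniform exponential convergence. This gives $\zeta(z^u)-\zeta(z^s)=(\kappa-1)(\Delta+o(1))$. So $z^u\ne z^s$ when $\kappa-1$ is small and nonzero.

\emph{Step 2: homoclinic orbits.} By (\ref{E:dH}), $\dot K=K\times\partial_K\Ham$ and $Ds\,\dot\gamma=\kappa\,\gamma\times\partial_\gamma\Ham$. The linearization on $|K|=1$ at $z_\pm$ is invertible, so the Hessian of $\Ham$ there is non-degenerate. Being invariant, it is definite on the center eigenspace. The local center manifolds are therefore filled with periodic orbits $\Gamma_\pm(h)$, one for each energy $h$ near $h_0=\Ham(z_\pm)$ on one side. These orbits are hyperbolic in their energy levels.

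Use $\Ham$ and $\zeta\in\gamma^\perp\cong\R^2$, written in an orthonormal frame, as coordinates on $\mathcal S$. The center-unstable manifold of $z_+$ and the center-stable manifold of $z_-$ cut $\mathcal S$ in graphs $\Ham=h_0+\varphi^{u}(\zeta)$ and $\Ham=h_0+\varphi^{s}(\zeta)$. These functions depend continuously on $\kappa$ in the $C^2$ topology, and have non-degenerate extrema with value $0$ at $\zeta(z^{u})$ and $\zeta(z^s)$. Their level curves are the traces of $W^u(\Gamma_+(h))$ and $W^s(\Gamma_-(h))$.

For $\kappa=1$ the function $|\zeta|$ is conserved and is invariant under the symmetry. So in that case $\varphi^u=\varphi^s=c|\zeta|^2+o(|\zeta|^2)$ with $c\ne0$. For $\kappa\ne1$, dilate the $\zeta$-plane so that the two extrema are at distance one. As $\kappa\to1$, the level curves of radii between $1$ and $2$ become $C^1$-close to pairs of equal circles with centers at distance one. Such circles cross transversally.

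So $W^u(\Gamma_+(h))$ crosses $W^s(\Gamma_-(h))$ transversally for $h$ in an interval. By symmetry the same holds with the signs exchanged. By the inclination lemma \cite{PM}, $\Gamma:=\Gamma_+(h)$ has a transversal homoclinic orbit in its energy level.

\emph{Step 3: invariant one-forms.} Suppose that a Hamiltonization as in the statement exists. Let $\vartheta$ be an analytic one-form on $\RR\setminus Z$ that is preserved by $\mu X$ and annihilates $X$. Modulo $X$, tangent vectors to $W^s(\Gamma)$ and $W^u(\Gamma)$ contract in forward and backward time respectively. So $\vartheta$ annihilates them. Its restriction to the common level of $\Ham$ and $J$ therefore vanishes at every transversal homoclinic point.

In a local section to $\Gamma$, the inclination lemma gives two infinite families of analytic arcs, contained in $W^s(\Gamma)$ and $W^u(\Gamma)$. They accumulate on the local invariant curves, and each arc of one family crosses each arc of the other transversally. An analytic function that vanishes at all the crossings vanishes on each arc, hence identically. Letting $h$ vary and rescaling $K$, we find $\vartheta\wedge d\Ham\wedge dJ=0$ on an open set, and so on $\RR\setminus Z$.

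Let $z$ be a point with $K=e_1\perp\gamma$. By (\ref{E:dH}), $\Ham-J/A_1$ has a critical point at $z$, and its Hessian is a non-degenerate form in $dK_2,dK_3,ds$. Differentiating $\vartheta\wedge dJ\wedge d(\Ham-J/A_1)=0$ at $z$, we see that $\vartheta\wedge dJ$ has zero wedge product with three independent covectors. Hence $\vartheta(z)$ is a multiple of $dJ(z)$.

Apply this to $d\G$, and to the contraction of $\Pi\wedge\Pi$ with $\mu^{-1}Y^{-1/2}dK\,d\gamma$. The latter form spans $\ker\Pi$. So $d\G(z)\in\ker\Pi$ and $X(z)=0$. But $\dot\gamma\ne0$ at $z$.
\end{proof}

\section{Final Remarks}\label{S:Final}

In \cite{GN} the author asks what singles out his affine term. For the Chaplygin sphere, theorem \ref{T:regular} answers this at the reduced level. Any almost Poisson bracket on $\RR$ that generates the motion from $\Ham$ and has a conformal factor has his reduced affine bracket as its linear part. On a spherical support no such bracket exists unless $\I$ is scalar. Uniqueness cannot extend to all orders, since a Hamiltonization can be pulled back by the flow of $X$.

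Two questions remain open. For axisymmetric spheres we have not excluded non-regular Hamiltonizations. Their Hamiltonians would need a term linear in $K$, so they could not be the energy or any even function of the velocities. Also, theorem \ref{T:moving} is proved only for analytic structures and for $\kappa$ near $1$. We do not know whether it holds for all $\kappa\ne\pm1$.

\end{document}
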